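\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\CMO}{\mathrm{CMO}}
\newcommand{\HMO}{\mathrm{HMO}}
\newcommand{\HCMO}{\mathrm{HCMO}}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\loc}{\mathrm{loc}}
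\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[CMO-Dirichlet problem with an arbitrary potential]
{The CMO-Dirichlet problem for the Schr\"odinger equation with an
arbitrary nonnegative potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL=-\Delta+V$ on $\R^n$, $n\ge1$, where $V$ is any nonnegative locally
integrable function. We determine the traces of the solutions of
$-u_{tt}+\cL u=0$ in $\R^{n+1}_+$ for which $t|\nabla u|^2\,dx\,dt$ is a Carleson
measure, or a vanishing Carleson measure. These solutions are exactly the Poisson
integrals of the $\BMO$, respectively $\CMO$, functions whose means obey an explicit
capacitary condition, and the constants depend only on $n$. If $V\in\RH_q$ for some
$q>1$, the trace spaces are $\BMO\cap\BMO_{\cL}$ and $\CMO\cap\CMO_{\cL}$. This
contains the theorem of Song and Wu ($q\ge(n+1)/2$) and its improvement on $\R^n$ by
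Li, Li and Wu ($q>n/2$). Two examples show that the intersection with $\CMO$ cannot
be omitted for any $q<n/2$, and that for general $V$ even this intersection is too large.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

For a ball $B=B(x_B,r_B)\subseteq\R^n$ and $f\in L^2_{\loc}(\R^n)$, let $f_B$ be the
mean of $f$ on $B$, and put
\[
 \|f\|_B=\Big(\frac1{|B|}\int_B|f|^2\,dx\Big)^{1/2},\qquad \osc(f,B)=\|f-f_B\|_B .
\]
We call a nonnegative function $\Phi$ of balls \emph{vanishing} if it is bounded and
\[
 \lim_{a\to0}\sup_{r_B\le a}\Phi(B)=\lim_{a\to\infty}\sup_{r_B\ge a}\Phi(B)
 =\lim_{a\to\infty}\sup_{B\subseteq B(0,a)^c}\Phi(B)=0 .
\]
The space $\BMO$ consists of those $f$ for which $\|f\|_{\BMO}=\sup_B\osc(f,B)$ is
finite, and $\CMO$ of those for which $\osc(f,\cdot)$ is vanishing. The latter is the
closure of $C_c^\infty$ in the $\BMO$ seminorm \cite{U}. We do not factor out constants.
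By the theorems of Fefferman and Stein \cite{FS} and of Fabes, Johnson and Neri
\cite{FJN}, a harmonic function $u$ in $\R^{n+1}_+$ is the Poisson integral of a $\BMO$
function exactly when
\[
 \cC(u,B)=\Big(\frac1{|B|}\int_0^{r_B}\!\!\int_B|t\nabla u(x,t)|^2\,
 \frac{dx\,dt}{t}\Big)^{1/2},\qquad\nabla=(\nabla_x,\partial_t),
\]
is a bounded function of $B$.

This article concerns the same question for the Schr\"odinger operator
\[
 \cL=-\Delta+V,\qquad 0\le V\in L^1_{\loc}(\R^n),\quad n\ge1,
\]
defined on $L^2(\R^n)$ by its quadratic form. Weak solutions of
$\mathbb Lu=-u_{tt}+\cL u=0$ in $\R^{n+1}_+$ are called \emph{$\mathbb L$-harmonic}.
Write $P_t=e^{-t\sqrt{\cL}}$ and $Pf(x,t)=P_tf(x)$. The Poisson integral $Pf$ is
defined, and is $\mathbb L$-harmonic, for all $f$ in the class
\[
 \cM=\big\{f\in L^2_{\loc}(\R^n):\ \|f\|_{B(0,R)}=O(R^\beta)\text{ as }R\to\infty,
 \text{ for some }0<\beta<1\big\},
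\]
which contains $\BMO$; see Section~\ref{sec:2}. The following spaces come from
\cite{DY,DDSTY,DYZ,SW}.

\begin{definition}
An $\mathbb L$-harmonic function $u$ belongs to $\HMO_{\cL}$ (resp.\ $\HCMO_{\cL}$) if
$\cC(u,\cdot)$ is bounded (resp.\ vanishing). A function $f\in\cM$ belongs to
$\BMO_{\cL}$ (resp.\ $\CMO_{\cL}$) if
\[
 S(f,B)=\|f-P_{r_B}f\|_B
\]
is bounded (resp.\ vanishing). The suprema of $\cC(u,\cdot)$ and $S(f,\cdot)$ are
denoted by $\|u\|_{\HMO_{\cL}}$ and $\|f\|_{\BMO_{\cL}}$.
\end{definition}

Earlier work on the traces of $\HMO_{\cL}$ and $\HCMO_{\cL}$ assumes that
$V\not\equiv0$ lies in a reverse H\"older class $\RH_q$, that is,
$((V^q)_B)^{1/q}\le CV_B$ for all balls $B$. Duong, Yan and Zhang \cite{DYZ} proved that
$\HMO_{\cL}=P(\BMO_{\cL})$ for $q\ge n$, and Jiang and Li \cite{JL} reached
$q\ge(n+1)/2$. In the latter range, Song and Wu \cite[Theorem~A]{SW} proved that
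\begin{equation}\label{eq:SW}
 \HCMO_{\cL}=P(\CMO_{\cL}).
\end{equation}
The best result known to us is that of Li, Li and Wu \cite{LLW}, who obtained both
identities for $q>n/2$ and $n\ge2$. The papers \cite{JL,LLW} also treat metric measure
spaces, which we do not consider here. The index $n/2$ is the limit of Shen's theory
\cite{Sh} of the critical radius
\[
 \rho(x)=\sup\Big\{r>0:\ r^{2-n}\int_{B(x,r)}V\,dy\le1\Big\},
\]
on which all these papers rest. Recent work on $\CMO_{\cL}$ \cite{HLW} and on other
boundary value problems for Schr\"odinger equations \cite{DM} also requires
$q\ge n/2$. This excludes, for example, compactly supported potentials and the powers
$|x|^{-\alpha}$ with $2\le\alpha<n$.

Our aim is to solve the problem with no assumption on $V$ beyond nonnegativity and
local integrability. The trace space is described by the following quantity. Let
$G_{2B}$ be the Dirichlet Green function of $-\Delta$ in $2B$, and for open
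$F\subseteq B$ let
\[
 \capa(F,2B)=\inf\Big\{\int_{2B}|\nabla\xi|^2\,dx:\ \xi\in W^{1,2}_0(2B),\
 \xi\ge1\text{ a.e.\ on }F\Big\}.
\]

\begin{definition}\label{def:V}
For a ball $B$, define $\kappa_V(B)\ge0$ by
\[
 \kappa_V(B)^2=r_B^{2-n}\inf_{F\subseteq B\text{ open}}\Big\{\capa(F,2B)
 +\int_{B\setminus F}\int_{B\setminus F}G_{2B}(x,y)V(x)V(y)\,dx\,dy\Big\}.
\]
A function $f\in L^2_{\loc}(\R^n)$ belongs to $\BMO_V$ (resp.\ $\CMO_V$) if
\[
 \Theta(f,B)=\osc(f,B)+\kappa_V(B)\,|f_B|
\]
is bounded (resp.\ vanishing). We put $\|f\|_{\BMO_V}=\sup_B\Theta(f,B)$.
\end{definition}

This definition uses only classical potential theory. The choice $F=B$ shows that
$\kappa_V$ is bounded by a dimensional constant, and $\kappa_V=0$ when $V=0$. Our main
result is the following.

\begin{thmA}
Let $n\ge1$ and $0\le V\in L^1_{\loc}(\R^n)$.
\begin{itemize}
\item[(i)] Every $u\in\HCMO_{\cL}$ equals $Pf$ for a unique $f\in\CMO_V$, and
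\[
 \|f\|_{\BMO_V}\le C\|u\|_{\HMO_{\cL}} .
\]
\item[(ii)] For every $f\in\CMO_V$ we have $Pf\in\HCMO_{\cL}$, and
\[
 \|Pf\|_{\HMO_{\cL}}\le C\|f\|_{\BMO_V}.
\]
\end{itemize}
Both statements also hold with $\HMO_{\cL}$ and $\BMO_V$ in place of $\HCMO_{\cL}$ and
$\CMO_V$. The constant $C$ depends only on $n$.
\end{thmA}

The proof compares $f$ on each ball with solutions of the stationary equation rather
than with constants. Let $\cN(B)$ be the space of weak solutions $\phi\in W^{1,2}(B)$
of $\cL\phi=0$ in $B$, and set
\[
 D(f,B)=\inf_{\phi\in\cN(B)}\|f-\phi\|_B,\qquad
 D^*(f,B)=\inf_{\phi\in\cN(B)}\big(\|f-\phi\|_B+r_B\|\nabla\phi\|_B\big).
\]
Define $T(u,B)$ in the same way as $\cC(u,B)$, with $\partial_tu$ in place of
$\nabla u$. The next theorem shows that $\CMO_{\cL}$ always corresponds to $T$ and $D$.
For $q>n/2$, the equivalence of (a) and (b) is \cite[Theorem~B]{SW}. Versions for
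general operators, with an additional factor $I-P_t$, are in \cite{DY,DDSTY}.

\begin{thmB}
Let $0\le V\in L^1_{\loc}(\R^n)$ and $f\in\cM$. The following are equivalent.
\begin{itemize}
\item[(a)] $f\in\CMO_{\cL}$.
\item[(b)] $T(Pf,\cdot)$ is vanishing.
\item[(c)] $D(f,\cdot)$ is vanishing.
\end{itemize}
Moreover $\sup_BS(f,B)\approx\sup_BT(Pf,B)\approx\sup_BD(f,B)$, with constants
depending only on $n$.
\end{thmB}

The full gradient corresponds instead to $D^*$. For reverse H\"older potentials of any
order, $\kappa_V$ can be replaced by the elementary quantity
\[
 m_V(B)=\min\{1,\ r_B^2V_B\}.
\]

\begin{thmC}
Let $0\le V\in L^1_{\loc}(\R^n)$ and $f\in L^2_{\loc}(\R^n)$. Consider the statements:
\begin{itemize}
\item[(a)] $f\in\CMO_V$.
\item[(b)] $D^*(f,\cdot)$ is vanishing.
\item[(c)] $f\in\CMO\cap\CMO_{\cL}$.
\item[(d)] $B\mapsto\osc(f,B)+m_V(B)|f_B|$ is vanishing.
\end{itemize}
Then {\rm(a)}$\Leftrightarrow${\rm(b)}$\Rightarrow${\rm(c)}. If $V\in\RH_q$ for some
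$q>1$, all four statements are equivalent. The same holds with $\BMO$ and ``bounded''
in place of $\CMO$ and ``vanishing'', and each implication comes with the corresponding
estimate of seminorms.
\end{thmC}

Theorems A and C together give the following extension of \eqref{eq:SW}.

\begin{corollary}\label{cor}
If $n\ge1$ and $V\in\RH_q$ for some $q>1$, then
\[
 \HCMO_{\cL}=P(\CMO\cap\CMO_{\cL}),\qquad \HMO_{\cL}=P(\BMO\cap\BMO_{\cL}),
\]
and $\|Pf\|_{\HMO_{\cL}}\approx\|f\|_{\BMO}+\|f\|_{\BMO_{\cL}}$.
\end{corollary}

For $q>n/2$ the intersection is redundant, and we recover \eqref{eq:SW}; see
Remark~\ref{rem:old}. Outside that range the trace space does have to change.

\begin{proposition}\label{prop:sharp}
\begin{itemize}
\item[(i)] Let $n\ge3$. There are a potential $V\in\bigcap_{1<q<n/2}\RH_q$, for which
$\|\cdot\|_{\BMO_{\cL}}$ is a norm, and a function $f\in\CMO_{\cL}\setminus\BMO_V$.
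\item[(ii)] Let $n\ge2$. There are a locally bounded $V\ge0$ and a function
$f\in(\CMO\cap\CMO_{\cL})\setminus\BMO_V$.
\end{itemize}
\end{proposition}

In both cases $Pf\notin\HMO_{\cL}$, by Theorem~A. Thus the index $n/2$ of \cite{LLW}
cannot be lowered in \eqref{eq:SW}, and Corollary~\ref{cor} does not extend to all
potentials.

For general $V$ there is no critical radius, and solutions need not be continuous. What
remains is that $|u|$ is subharmonic and that the equation is invariant under
translations in $t$. Several of our tools are borrowed. Subharmonicity was used by
Auscher and Ben Ali \cite{AB} to go below $n/2$ in estimates for Riesz transforms.
Approximation by local solutions goes back to Campanato \cite{Ca}. Green's formula for
$u^2$ is classical in this subject \cite{FS,JL}, and Caccioppoli's inequality for
$\partial_tu$ is standard for $t$-independent equations; see, e.g., \cite{AAAHK}. The
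removal of a set of small capacity in Definition~\ref{def:V} is modelled on Molchanov's
criterion for discreteness of the spectrum; see \cite{MS}. The dyadic summation in
Lemma~\ref{lem:RH} is in the spirit of the Fefferman--Phong estimates \cite{F}.

Section~\ref{sec:2} collects basic facts. Theorem~B is proved in Section~\ref{sec:3}.
Theorem~C and Proposition~\ref{prop:sharp} are proved in Section~\ref{sec:4}. In
Section~\ref{sec:5} we deduce Theorem~A from a two-sided estimate on individual balls.

All functions are real valued, and $u(t)$ stands for $u(\cdot,t)$. Constants $C,c$
depend only on $n$. When $V\in\RH_q$ is assumed, they may also depend on $q$ and on the
reverse H\"older constant. A dilation replaces $V$ by $\lambda^2V(\lambda\,\cdot)$ and
preserves all the quantities above, so we may normalize the radius of a ball. For each
$B$ we fix $\zeta_B\in C_c^\infty(2B)$ with $0\le\zeta_B\le1$, $\zeta_B=1$ on $B$, and
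$r_B|\nabla\zeta_B|+r_B^2|\Delta\zeta_B|\le C$.

\section{Preliminaries and auxiliary results}\label{sec:2}

\subsection{Functions of balls}
For a nonnegative function $\Phi$ of balls and an integer $j\ge0$, let
\[
 \Phi^{(j)}(B)=\sup\big\{\Phi(B'):\ 2^{-j}\le r_{B'}/r_B\le2^j,\
 |x_{B'}-x_B|\le2^jr_B\big\}.
\]

\begin{lemma}\label{lem:balls}
Finite sums and uniform limits of vanishing functions are vanishing. If
$0\le\Psi\le\sum_{j\ge0}a_j\Phi^{(j)}$ with $a_j\ge0$ and $\sum a_j<\infty$, then
$\sup\Psi\le(\sum a_j)\sup\Phi$, and $\Psi$ is vanishing whenever $\Phi$ is.
\end{lemma}

\begin{proof}
A bounded $\Phi$ is vanishing if and only if, for each $\varepsilon>0$, the set
$\{(x_B,r_B):\Phi(B)>\varepsilon\}$ is relatively compact in $\R^n\times(0,\infty)$.
This property is stable under finite sums and uniform limits, and it passes from $\Phi$
to each $\Phi^{(j)}$. Finally, $\sup\Phi^{(j)}=\sup\Phi$, so the series converges
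uniformly when $\Phi$ is bounded.
\end{proof}

\subsection{Weak solutions}
Let $\Omega$ be open in $\R^n$ or in $\R^{n+1}$; in the second case $V(x,t)=V(x)$. A
\emph{solution} in $\Omega$ is a function $v\in W^{1,2}_{\loc}(\Omega)$ such that
$Vv\in L^1_{\loc}(\Omega)$ and $\Delta v=Vv$ in distributions, where $\Delta$ acts in all
the variables of $\Omega$. Kato's inequality \cite{K} states that
$\Delta|v|\ge(\operatorname{sgn}v)\Delta v$ whenever $v,\Delta v\in L^1_{\loc}$. Hence
solutions satisfy
\begin{equation}\label{eq:Kato}
 \Delta|v|\ge V|v|\ge0 .
\end{equation}
So $|v|$ agrees a.e.\ with a subharmonic function, and it is locally bounded by its
means. Mollification then shows that every bounded, compactly supported $W^{1,2}$
function is an admissible test function. Testing with $\eta^2v$ gives Caccioppoli's
inequality
\begin{equation}\label{eq:Cacc}
 \int\eta^2\big(|\nabla v|^2+Vv^2\big)\le4\int|\nabla\eta|^2v^2,
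 \qquad\eta\in C_c^\infty(\Omega).
\end{equation}

Consequently, a sequence of solutions that converges in $L^2_{\loc}$ also converges in
$L^\infty_{\loc}$ and in $W^{1,2}_{\loc}$, and its limit is a solution. Apply this to
difference quotients in $t$. If $v$ is a solution in $B\times(0,\infty)$, then so is
$\partial_t^kv$ for every $k$. Therefore, after a change on a null set, $t\mapsto v(t)$
is smooth on $(0,\infty)$ with values in $W^{1,2}(B')\cap L^2(B',V\,dx)$, for every ball
$B'\Subset B$.

Elements of $\cN(B)$ will also be viewed as solutions in $B\times(0,\infty)$ that do not
depend on $t$. Note that $D(\cdot,B)$ and $D^*(\cdot,B)$ are seminorms, and that
\begin{equation}\label{eq:trivial}
 D(f,B)\le D^*(f,B)\le\|f\|_B .
\end{equation}

\begin{lemma}\label{lem:h}
Let $\Omega\subseteq\R^n$ be a ball or a cube, and let $0\le W\in L^1(\Omega)$. There is
a function $h$ with $0\le h\le1$ such that $g=1-h\in W^{1,2}_0(\Omega)$ and
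\begin{equation}\label{eq:h}
 \int_\Omega\nabla g\cdot\nabla\xi=\int_\Omega Wh\,\xi
 \qquad\text{for all bounded }\xi\in W_0^{1,2}(\Omega).
\end{equation}
In particular $\Delta h=Wh$ in $\Omega$.
\end{lemma}

\begin{proof}
Minimize $\int_\Omega(|\nabla h|^2+Wh^2)$ over $1+W^{1,2}_0(\Omega)$ by the direct
method. Truncation to $[0,1]$ does not increase this functional, and \eqref{eq:h} is
its Euler--Lagrange equation.
\end{proof}

\subsection{The Poisson semigroup}
The kernel of $e^{-t\cL}$ is nonnegative and is dominated by that of $e^{t\Delta}$; see,
e.g., \cite[Chapter~8]{HLMMY}. By subordination, the kernel of $P_t$ is nonnegative and
at most $Ct(t^2+|x-y|^2)^{-(n+1)/2}$. If $f\in L^2(\R^n)$, the spectral theorem shows
that $Pf$ is $\mathbb L$-harmonic, that $\|P_tf\|_2\le\|f\|_2$, and that $P_tf\to f$ in
$L^2$ as $t\to0$.

Let $f\in\cM$, with exponent $\beta$. The kernel bound gives
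\[
 \sup_{|x|<R}\big|P_t(f\chi_{B(0,2R)^c})(x)\big|\le C_f\,tR^{\beta-1},
 \qquad R\ge1,\ t>0,
\]
where $C_f$ depends on $f$. Hence $Pf$ is a locally uniform limit of
$\mathbb L$-harmonic functions, so it is $\mathbb L$-harmonic. The same splitting of $f$
shows that
\begin{equation}\label{eq:Pf}
 P_tf\to f\ \text{ in }L^2_{\loc}\text{ as }t\to0,\qquad
 \sup_{0<t\le R}\|P_tf\|_{B(0,R)}=O(R^\beta)\ \text{ as }R\to\infty .
\end{equation}

\section{Proof of Theorem B}\label{sec:3}

We first control the Poisson integral by $D$ and $D^*$. The starting point is that
solutions with zero boundary values decay linearly, uniformly in $V$.

\begin{lemma}\label{lem:decay}
Let $v$ be a solution in $B\times(0,\infty)$ such that $v(t)\to0$ in $L^2(B)$ as
$t\to0$. Then
\[
 \|v(t)\|_{L^\infty(\frac14B)}\le C\,\frac{t}{r_B}\sup_{0<s\le r_B}\|v(s)\|_B,
 \qquad 0<t\le r_B/4 .
\]
\end{lemma}

\begin{proof}
Let $r_B=1$, and denote the supremum by $M$. For $x\in\frac78B$ and $t>0$, let $w(x,t)$
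be the mollification of $|v(t)|$ in $x$ at a scale $\varepsilon<1/16$. Put $w(x,t)=0$
for $t\le0$. Then $w$ is continuous and nonnegative, and it is subharmonic for $t>0$ by
\eqref{eq:Kato}. The sub-mean value inequality is trivial at points with $t\le0$, so $w$
is subharmonic in $\frac78B\times\R$. Averaging over balls of radius $1/4$ gives
$w\le C_0M$ on the closure of $\frac12B\times(0,\frac14)$.

Fix $x\in\frac14B$. The function
\[
 b(y,s)=16|y-x|^2+4(n+1)s-16ns^2
\]
is harmonic. It is nonnegative on the bottom of the cylinder
$B(x,\frac14)\times(0,\frac14)$ and at least $1$ on the rest of its boundary. By the
maximum principle, $w(x,t)\le C_0Mb(x,t)\le4(n+1)C_0Mt$. Now let $\varepsilon\to0$.
\end{proof}

For $f\in\cM$, put $E(f,B)=\sup_{0<t\le r_B}\|f-P_tf\|_B$.

\begin{lemma}\label{lem:E}
For $f\in\cM$ and every ball $B$,
\[
 E(f,B)\le C\sum_{k\ge2}2^{-k}D(f,2^kB).
\]
\end{lemma}

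\begin{proof}
Fix $\varepsilon>0$. For $k\ge2$ let $B_k=2^kB$, and choose $\phi_k\in\cN(B_k)$ with
\[
 d_k:=\|f-\phi_k\|_{B_k}\le D(f,B_k)+\varepsilon .
\]
Put $g_k=(f-\phi_k)\chi_{B_k}\in L^2(\R^n)$, and define on $B_k\times(0,\infty)$
\[
 v_k(t)=P_tf-\phi_k-P_tg_k=(P_tf-f)+(g_k-P_tg_k).
\]
The first expression shows that $v_k$ is a solution. The second shows that
$v_k(t)\to0$ in $L^2(B_k)$, and that
\begin{equation}\label{eq:vk}
 \|v_k(t)-(P_tf-f)\|_{B_k}\le2d_k\qquad\text{for all }t>0 .
\end{equation}
In particular $\|v_k(t)-v_{k+1}(t)\|_{B_k}\le C(d_k+d_{k+1})$ for all $t>0$. Apply
Lemma~\ref{lem:decay} on $B_k$ to $v_k-v_{k+1}$ and to $v_k$. For $0<t\le r_B$ we get
\[
 \|v_k(t)-v_{k+1}(t)\|_B\le C2^{-k}(d_k+d_{k+1}),\qquad
 \|v_k(t)\|_B\le C2^{-k}\big(E(f,B_k)+d_k\big).
\]
The last bound is $O(2^{-k(1-\beta)})$ by \eqref{eq:trivial} and \eqref{eq:Pf}, so it
tends to zero. Summing the differences gives
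$\|v_2(t)\|_B\le C\sum_{k\ge2}2^{-k}d_k$. Use \eqref{eq:vk} with $k=2$, and let
$\varepsilon\to0$.
\end{proof}

The next two lemmas use the same identity. Let $r_B=1$, let $v$ be a solution in
$2B\times(0,\infty)$, and set
\[
 H(t)=\int\zeta_B\,v(t)^2\,dx,\qquad
 e(t)=\int\zeta_B\big(|\nabla v|^2+Vv^2\big)(x,t)\,dx .
\]
Testing the equation with $\zeta_B(x)\theta(t)v$, where $\theta\in C_c^\infty(0,\infty)$,
gives $H''(t)=2e(t)-\int v(t)^2\Delta\zeta_B\,dx$. Hence, for $s>0$,
\begin{multline}\label{eq:Green}
 H(s)-2H(s+1)+H(s+2)\\
 =\int_0^2\min\{t,2-t\}\Big(2e(s+t)-\int v(s+t)^2\Delta\zeta_B\,dx\Big)dt .
\end{multline}

\begin{lemma}\label{lem:upper}
For $f\in\cM$ and every ball $B$,
\[
 T(Pf,B)\le C\sum_{k\ge1}2^{-k}D(f,2^kB),\qquad
 \cC(Pf,B)\le C\sum_{k\ge1}2^{-k}D^*(f,2^kB)<\infty .
\]
\end{lemma}

\begin{proof}
Let $r_B=1$, take $\phi\in\cN(2B)$, and put $v=Pf-\phi$. For $0<s<1$, identity
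\eqref{eq:Green} and the inequality $e\ge0$ give
\[
 \int_s^1(t-s)e(t)\,dt\le C\sup_{0<t\le3}\|v(t)\|_{2B}^2 .
\]
Letting $s\to0$, we obtain $\cC(v,B)\le CE(f,4B)+C\|f-\phi\|_{2B}$. Since $\phi$ does
not depend on $t$,
\[
 T(Pf,B)\le\cC(v,B),\qquad\cC(Pf,B)\le\cC(v,B)+\|\nabla\phi\|_B .
\]
Take the infimum over $\phi$ and apply Lemma~\ref{lem:E}. The series converge by
\eqref{eq:trivial}.
\end{proof}

We turn to estimates in the opposite direction. They apply to arbitrary solutions.

\begin{lemma}\label{lem:trace}
Let $u$ be $\mathbb L$-harmonic, with $T(u,B)<\infty$ for every $B$. Then $u(t)$
converges in $L^2_{\loc}(\R^n)$ to a function $f$ as $t\to0$, and
\[
 \sup_{0<t\le r_B}\|f-u(t)\|_B\le C\,T(u,8B)\qquad\text{for every ball }B .
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:Cauchy}
 \|u(s')-u(s)\|_B\le C\,T(u,8B),\qquad0<s<s'\le r_B .
\end{equation}
Let $r_B=1$. Consider the solutions $w=\partial_tu$ and
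\[
 v(t)=u(t+s'-s)-u(t)=\int_t^{t+s'-s}w(\tau)\,d\tau .
\]
Put $N_v(t)^2=\int_{2B}\big(|\nabla v|^2+(1+V)v^2\big)(x,t)\,dx$, and define $N_w$ in
the same way. By Minkowski's inequality, $N_v(t)\le\int_t^4N_w(\tau)\,d\tau$ for
$0<t\le3$. We combine this with \eqref{eq:Green} and Hardy's inequality
$\int_0^\infty t\,(\int_t^\infty g)^2dt\le\int_0^\infty t^3g^2\,dt$ to get
\[
 \int_Bv(s)^2\,dx\le H(s)\le2N_v(s+1)^2+C\int_0^3tN_v(t)^2\,dt
 \le C\int_0^4t^3N_w(t)^2\,dt .
\]
For $0<\tau\le2$, inequality \eqref{eq:Cacc} applied to $w$ gives
\[
 \int_\tau^{2\tau}t^3N_w(t)^2\,dt\le C\int_{\tau/2}^{4\tau}\int_{3B}t\,w^2\,dx\,dt .
\]
Summing over $\tau=2,1,\frac12,\dots$ proves \eqref{eq:Cauchy}.

Now fix a ball $B_0$. For small $r$, cover $B_0$ by balls $B_i$ of radius $r$ such that
the balls $8B_i$ lie in $2B_0$ and have bounded overlap. By \eqref{eq:Cauchy},
\[
 \int_{B_0}|u(s')-u(s)|^2\,dx\le C\int_0^{8r}\int_{2B_0}t\,|\partial_tu|^2\,dx\,dt,
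 \qquad0<s<s'\le r .
\]
The right side tends to zero with $r$, so the limit $f$ exists. Letting $s\to0$ in
\eqref{eq:Cauchy} gives the estimate.
\end{proof}

\begin{lemma}\label{lem:stationary}
Let $u$ be $\mathbb L$-harmonic, let $f\in L^2(B)$, and put
$\delta=\sup_{r_B\le t\le2r_B}\|f-u(t)\|_B$. Then
\[
 D(f,B)\le C\delta,\qquad D^*(f,B)\le C\delta+C\,\cC(u,2B).
\]
\end{lemma}

\begin{proof}
Let $r_B=1$. Fix $0\le\theta\in C_c^\infty(1,2)$ with $\int\theta=1$, and put
$g=\int u(t)\theta(t)\,dt$. Then $g\in W^{1,2}(B)\cap L^\infty(B)$, and
\[
 \|f-g\|_B\le\delta,\qquad\|\nabla g\|_B\le C\,\cC(u,2B).
\]
The equation for $u$ shows that, in distributions on $B$,
\[
 -\Delta g+Vg=k,\qquad
 k=\int u(t)\theta''(t)\,dt=\int(u(t)-f)\,\theta''(t)\,dt .
\]
Thus $\|k\|_B\le C\delta$. The Lax--Milgram theorem in
$W_0^{1,2}(B)\cap L^2(B,V\,dx)$ provides $\psi$ with $-\Delta\psi+V\psi=k$ and
$\int_B(|\nabla\psi|^2+V\psi^2)=\int_Bk\psi$. By Poincar\'e's inequality,
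$\|\psi\|_B+\|\nabla\psi\|_B\le C\delta$, and by the Cauchy--Schwarz inequality,
$V\psi\in L^1(B)$. So $\phi=g-\psi$ belongs to $\cN(B)$, and it gives both estimates.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{lem:upper}, $T(Pf,B)$ is finite for all $B$. By \eqref{eq:Pf}, the trace
of $Pf$ is $f$. Lemmas~\ref{lem:upper}, \ref{lem:trace} and \ref{lem:stationary}
therefore give
\begin{gather*}
 T(Pf,B)\le C\sum_{k\ge1}2^{-k}D(f,2^kB),\qquad S(f,B)\le C\,T(Pf,8B),\\
 D(f,B)\le C\sup_{r_B\le t\le2r_B}S\big(f,B(x_B,t)\big).
\end{gather*}
Lemma~\ref{lem:balls} now yields (c)$\Rightarrow$(b)$\Rightarrow$(a)$\Rightarrow$(c) and
the comparability of the suprema.
\end{proof}

\section{Proof of Theorem C}\label{sec:4}

We first show that $\kappa_V$ measures the distance from the constant $1$ to the local
solutions.

\begin{lemma}\label{lem:kappa}
For every ball $B$,
\begin{equation}\label{eq:kappa}
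 c\,D^*(1,B)\le\kappa_V(B)\le C\,D^*(1,2B).
\end{equation}
Moreover, for every $f\in L^2_{\loc}(\R^n)$,
\begin{equation}\label{eq:Theta}
 c\,D^*(f,B)\le\Theta(f,B)\le C\,D^*(f,2B).
\end{equation}
\end{lemma}

\begin{proof}
Let $r_B=1$, and let $I(F)$ be the double integral in Definition~\ref{def:V}. Then
\begin{equation}\label{eq:dual}
 I(F)^{1/2}=\sup\Big\{\int_{B\setminus F}V\xi\,dx:\ 0\le\xi\in W^{1,2}_0(2B),\
 \|\nabla\xi\|_2\le1\Big\}.
\end{equation}
For bounded $V$ this is the Riesz representation theorem in $W_0^{1,2}(2B)$. The general
case follows by monotone convergence.

Take $h$ and $g$ from Lemma~\ref{lem:h} with $\Omega=2B$ and $W=V\chi_B$. Then
$h|_B\in\cN(B)$, so $D^*(1,B)\le C\|\nabla g\|_2$ by Poincar\'e's inequality. Let
$F\subseteq B$ be open, and let $\xi$ be admissible for $\capa(F,2B)$. After truncation,
$0\le\xi\le1$. By \eqref{eq:h} and \eqref{eq:dual},
\[
 \|\nabla g\|_2^2=\int_BVhg\le\int_{B\setminus F}Vg+\int_BVh\,\xi
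 \le\big(I(F)^{1/2}+\|\nabla\xi\|_2\big)\|\nabla g\|_2 .
\]
Taking the infimum over $\xi$ and $F$ proves the first inequality in \eqref{eq:kappa}.

For the second, let $\phi\in\cN(2B)$. With the upper semicontinuous representative of
$|\phi|$, the set $F=B\cap\{|\phi|<\frac12\}$ is open. The function
$2\zeta_B|1-\phi|$ is admissible for its capacity, so
\[
 \capa(F,2B)^{1/2}\le C\big(\|1-\phi\|_{2B}+\|\nabla\phi\|_{2B}\big).
\]
For $0\le\xi\in C_c^\infty(2B)$, inequality \eqref{eq:Kato} gives
\[
 \int_{B\setminus F}V\xi\le2\int V|\phi|\,\xi\le-2\int\nabla|\phi|\cdot\nabla\xi
 \le C\|\nabla\phi\|_{2B}\|\nabla\xi\|_2 .
\]
By density and Fatou's lemma, the resulting bound holds for all
$0\le\xi\in W_0^{1,2}(2B)$. Hence $I(F)^{1/2}\le C\|\nabla\phi\|_{2B}$, and
\eqref{eq:kappa} follows.

By \eqref{eq:trivial} we have
\begin{equation}\label{eq:split}
 D^*(f,B)\le\osc(f,B)+|f_B|\,D^*(1,B),
\end{equation}
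which gives the first inequality in \eqref{eq:Theta}. Poincar\'e's inequality for
elements of $\cN(2B)$ shows that
\[
 \osc(f,B)+\|f-f_B\|_{2B}\le C\osc(f,2B)\le C\,D^*(f,2B).
\]
Since $|f_B|\,D^*(1,2B)\le D^*(f,2B)+\|f-f_B\|_{2B}$, the second inequality in
\eqref{eq:Theta} follows from \eqref{eq:kappa}.
\end{proof}

Now let $V\in\RH_q$. By H\"older's inequality we may assume $1<q\le2$. Recall that
$V\,dx$ is then a doubling measure, so that the reverse H\"older inequality also holds
on cubes \cite[Chapter~V]{St}.

\begin{lemma}\label{lem:RH}
Let $V\in\RH_q$ with $1<q\le2$, and let $B$ be a ball.
\begin{itemize}
\item[(i)] We have $m_V(B)\le C\,D(1,2B)$.
\item[(ii)] Let $Q$ be the cube concentric with $B$ of side $\ell(Q)=2r_B$, and let
$\mathcal D_j$ be the family of its dyadic subcubes of side $2^{-j}\ell(Q)$. Then
\[
 D^*(1,B)\le C\sum_{j\ge0}2^{-j(q-1)}\mu_j,\qquad\text{where }\
 \mu_j=\max_{Q'\in\mathcal D_j}\min\{1,\ \ell(Q')^2V_{Q'}\}.
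\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $r_B=1$, $\phi\in\cN(2B)$ and $\varepsilon=\|1-\phi\|_{2B}$. We must show that
$m_V(B)\le C\varepsilon$. Since $m_V\le1$, we may assume that $\varepsilon$ is small.
The set $F=B\cap\{|\phi|<\frac12\}$ has measure at most $C\varepsilon^2$. By the H\"older
and reverse H\"older inequalities,
$\int_FV\le C\varepsilon^{2/q'}\int_BV\le\frac12\int_BV$. Hence \eqref{eq:Kato} gives
\[
 \frac14\int_BV\le\int V|\phi|\,\zeta_B\le\int|\phi|\,\Delta\zeta_B
 =\int(|\phi|-1)\,\Delta\zeta_B\le C\varepsilon .
\]

(ii) Let $\ell(Q)=1$, and denote the sum by $\Sigma$. Since $D^*(1,B)\le1$, we may
assume $\mu_0<1$. Then $\mu_0=V_Q$ and $\|V\|_{L^q(Q)}\le C\mu_0$. Take $h$ and $g$ from
Lemma~\ref{lem:h} with $\Omega=Q$ and $W=V$, and put $a=\|\nabla g\|_2$. Then
\[
 D^*(1,B)\le Ca,\qquad a^2=\int_QVhg\le\int_QVg\le1 .
\]
Let $A_j$ be the operator that averages over the cubes of $\mathcal D_j$. Poincar\'e's
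inequality gives $\|g-A_jg\|_2\le C2^{-j}a$ and $g_Q\le Ca$. For $N\ge1$,
\begin{equation}\label{eq:mart}
 \int_QVg=V_Q\,g_Q+\sum_{j=1}^N\int_Q(A_jV)(A_jg-A_{j-1}g)+\int_QV(g-A_Ng).
\end{equation}

Suppose that $\mu_j<1$ for all $j<N$. Then $A_jV\le C4^j\mu_j$ for all $j\le N$; if
$\mu_N=1$, the case $j=N$ follows from $A_NV\le2^nA_{N-1}V$. Therefore
\[
 \|A_jV\|_2\le\|A_jV\|_\infty^{1-q/2}\,\|V\|_{L^q(Q)}^{q/2}
 \le C2^{j(2-q)}(\mu_j+\mu_0),\qquad j\le N .
\]
So the first term and the sum in \eqref{eq:mart} are at most $Ca\Sigma$. Next,
$|g-A_Ng|\le1$, $q'\ge2$, $a\le1$ and $2/q'\ge q-1$. Thus
\[
 \|g-A_Ng\|_{q'}\le\|g-A_Ng\|_2^{2/q'}\le C2^{-N(q-1)} .
\]
By H\"older's inequality in the last term of \eqref{eq:mart}, we conclude that
\[
 a^2\le Ca\Sigma+C\mu_0\,2^{-N(q-1)} .
\]
If $\mu_j<1$ for all $j$, let $N\to\infty$. Otherwise take the first $N$ with $\mu_N=1$,
and note that $\mu_02^{-N(q-1)}\le\Sigma^2$. In both cases $a\le C\Sigma$.
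\end{proof}

\begin{proof}[Proof of Theorem C]
Each implication follows from an inequality to which Lemma~\ref{lem:balls} applies. So
the bounded version and the seminorm estimates are proved at the same time.

The equivalence (a)$\Leftrightarrow$(b) follows from \eqref{eq:Theta}. If (a) and (b)
hold, then $f\in\CMO\subseteq\cM$, and $f\in\CMO_{\cL}$ by \eqref{eq:trivial} and
Theorem~B. This is (c). From now on let $V\in\RH_q$ with $1<q\le2$.

\smallskip
\emph{Proof of} (c)$\Rightarrow$(d). By Lemma~\ref{lem:RH}(i),
\[
 m_V(B)|f_B|\le C\,D(f_B,2B)\le C\,D(f,2B)+C\osc(f,2B).
\]
The right side is vanishing by (c) and Theorem~B.

\smallskip
\emph{Proof of} (d)$\Rightarrow$(b). Let $\Lambda(B)=\osc(f,B)+m_V(B)|f_B|$, and use the
notation of Lemma~\ref{lem:RH}(ii). For $Q'\in\mathcal D_j$, let
$Q=Q_0\supset\dots\supset Q_j=Q'$ be its dyadic ancestors. Let $B_i$ be the ball
concentric with $Q_i$ of radius $\sqrt n\,\ell(Q_i)$. Then $B\subseteq B_0$ and
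$B_{i+1}\subseteq B_i$, with comparable radii in each inclusion, and
$Q'\subseteq B_j$. Hence
\[
 |f_B|\le|f_{B_j}|+C\sum_{i=0}^j\osc(f,B_i),\qquad
 \min\{1,\ell(Q')^2V_{Q'}\}\le C\,m_V(B_j).
\]
It follows that $\mu_j|f_B|\le C(j+1)\Lambda^{(j+j_0)}(B)$, where $j_0$ is a fixed
integer with $2^{j_0}\ge2\sqrt n$. By \eqref{eq:split} and Lemma~\ref{lem:RH}(ii),
\[
 D^*(f,B)\le C\sum_{j\ge0}(j+1)\,2^{-j(q-1)}\Lambda^{(j+j_0)}(B),
\]
which gives (b).
\end{proof}

\begin{remark}\label{rem:old}
Let $n\ge3$ and $0\not\equiv V\in\RH_q$ with $q>n/2$. Denote by $\BMO_\rho$ the space of
\cite{DGMTZ}, which consists of the $\BMO$ functions whose means $|f|_B$ are bounded for
$r_B\ge\rho(x_B)$. The trace space in \cite[Theorem~A]{SW} is
$X=\{f\in\BMO_\rho:S(f,\cdot)\text{ is vanishing}\}$. We have $X\subseteq\CMO$ by
\cite[Theorem~C]{SW}, and $\|f\|_{\BMO_\rho}\approx\|f\|_{\BMO_{\cL}}$ on $\BMO_\rho$;
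see \cite[Section~1]{SW}. Conversely, $m_V(B)\ge c$ when $r_B\ge\rho(x_B)$, so our
Theorem~C gives $\CMO\cap\CMO_{\cL}\subseteq\BMO_\rho$. Thus
$X=\CMO\cap\CMO_{\cL}=\CMO_V$, with equivalent norms. In this range Theorem~A is
therefore the result of \cite{SW,LLW}.
\end{remark}

We close the section with the two examples.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Both examples use the same construction. For $j\ge1$ put $K_j=j^6$ and $R_j=2e^{K_j}$.
Take points $z_j$ with $|z_j|\ge10R_j$ such that the balls $\Omega_j=B(z_j,5R_j)$ are
disjoint. Let
\[
 \psi_j(x)=\min\Big\{1,\ \frac1{K_j}\log_+\frac{R_j}{|x-z_j|}\Big\}.
\]
This function is continuous, equals $1$ on $B(z_j,2)$, and is zero outside
$B(z_j,R_j)$. So $\psi_j\in\CMO$. Since $\log|x|\in\BMO$, we have
$\|\psi_j\|_{\BMO}\le C/K_j$. In each example we shall choose $V$ and functions
$h_j\in\cN(\Omega_j)$ with $\frac12\le h_j\le3$ on $\Omega_j$, and set
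\[
 f=\sum_{j\ge1}j^4\,\psi_jh_j .
\]
Then $|f(x)|\le C\log(2+|x|)$, so $f\in\cM$.

We claim that $D(\psi_jh_j,B)\le C\osc(\psi_j,B)$ for every $B$. If
$B\subseteq\Omega_j$, use the competitor $(\psi_j)_B\,h_j$. If $B$ misses $B(z_j,R_j)$,
the claim is trivial. In the remaining case $r_B\ge2R_j$, so $\psi_j$ is zero on at
least half of $B$, and $\|\psi_jh_j\|_B\le3\|\psi_j\|_B\le C\osc(\psi_j,B)$. This proves
the claim. Each ball meets only finitely many $\Omega_j$, and therefore
\[
 D(f,B)\le C\sum_jj^4\osc(\psi_j,B).
\]
This is a uniformly convergent series of vanishing functions. By Theorem~B,
$f\in\CMO_{\cL}$.

\smallskip
(i) Let $a>0$ be a small constant depending only on $n$, and put
\[
 U(x)=\frac{a}{(e+|x|)^2\log^2(e+|x|)},\qquad
 V(x)=\frac1{1+|x|}+\sum_{i\ge1}U(x-z_i).
\]
Choose the $z_j$ inductively, so far out that on $\Omega_j$ we have
$(1+|x|)^{-1}\le aR_j^{-2}$ and $U(x-z_i)\le a2^{-i}R_j^{-2}$ for all $i\ne j$. Each
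step imposes finitely many conditions on the new point.

Let $1<q<n/2$, and let $w$ be either $U$ or $(1+|x|)^{-1}$. If $r_B\le(1+|x_B|)/2$, then
$w$ is comparable to a constant on $B$. Otherwise $B\subseteq B^*=B(0,3r_B)$, and since
$2q<n$, we have $(w^q)_{B^*}\le C\inf_{B^*}w^q$. So $w\in\RH_q$. By Minkowski's
inequality, a sum of weights with a common $\RH_q$ constant has the same constant. Hence
$V\in\RH_q$.

Let $h_j$ be given by Lemma~\ref{lem:h} with $\Omega=\Omega_j$ and $W=V$. Then $1-h_j$
is the Green potential of $Vh_j$ in $\Omega_j$, where
$V\le U(\cdot-z_j)+2aR_j^{-2}$. Since $U$ is radially decreasing,
\[
 1-h_j(x)\le C\int_{\Omega_j}\frac{V(y)\,dy}{|x-y|^{n-2}}
 \le C\int_{\R^n}\frac{U(y)\,dy}{|y|^{n-2}}+Ca\le Ca .
\]
So $\frac12\le h_j\le1$ if $a$ is small. For $B=B(z_j,1)$ we have $m_V(B)\ge c$ and
$f_B\ge j^4/2$. By Theorem~C, $f\notin\BMO_V$.

Finally, suppose that $g\in\cM$ and $\|g\|_{\BMO_{\cL}}=0$. Then $P_tg=g$ for all $t$,
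so $g$ is a solution in $\R^n$. Since $V\ge(1+|x|)^{-1}$, inequality \eqref{eq:Cacc}
gives
\[
 \int_{B(0,R)}g^2\le\frac CR\int_{B(0,2R)}g^2,\qquad R\ge1 .
\]
Iterating $n+2$ times, we find $\int_{B(0,R)}g^2=O(R^{2\beta-2})$ for some $\beta<1$.
Thus $g=0$, and $\|\cdot\|_{\BMO_{\cL}}$ is a norm.

\smallskip
(ii) For $x\in\R^n$, let $y\in\R^2$ consist of the first two coordinates of $x-z_j$, and
put
\[
 h_j(x)=1+\frac1{4K_j}\log\big(|y|^2+e^{-2K_j}\big).
\]
This function is smooth and subharmonic. It is at least $\frac12$ on $\R^n$ and at most
$3$ on $\Omega_j$. Define $V=\Delta h_j/h_j$ on $\Omega_j$, and $V=0$ outside
$\bigcup_j\Omega_j$. Then $V$ is nonnegative and locally bounded, and
$h_j\in\cN(\Omega_j)$.

The function $K_jh_j$ is a $\frac12$-Lipschitz function of $\log|y|\in\BMO(\R^n)$, so
$\|h_j\|_{\BMO}\le C/K_j$. Thus $\psi_jh_j=\psi_j\min\{h_j,3\}$ is a product of two
functions bounded by $3$ with $\BMO$ seminorms at most $C/K_j$. It follows that
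$\|\psi_jh_j\|_{\BMO}\le C/K_j$. Since $\psi_jh_j$ is continuous with compact support,
and $\sum_jj^4/K_j<\infty$, we obtain $f\in\CMO$.

On $B=B(z_j,2)$ we have $f=j^4h_j\in\cN(B)$. Applying \eqref{eq:Cacc} to $f-\phi$, for
arbitrary $\phi\in\cN(B)$, gives $\|\nabla f\|_{\frac12B}\le C\,D^*(f,B)$. On the other
hand,
\[
 \|\nabla f\|_{\frac12B}^2\ge\frac{c\,j^8}{K_j^2}\int_{e^{-K_j}}^{1/2}\frac{ds}{s}
 \ge\frac{c\,j^8}{K_j}=c\,j^2 .
\]
So $D^*(f,\cdot)$ is unbounded, and $f\notin\BMO_V$ by \eqref{eq:Theta}.
\end{proof}

\section{Proof of Theorem A}\label{sec:5}

We prove a more precise statement, which compares $\cC$ and $\Theta$ ball by ball.

\begin{proposition}\label{prop:local}
Let $n\ge1$ and $0\le V\in L^1_{\loc}(\R^n)$.
\begin{itemize}
\item[(i)] Let $u$ be $\mathbb L$-harmonic, and suppose that $\cC(u,B(0,R))=O(R^\beta)$
as $R\to\infty$, for some $0<\beta<1$. Then $u=Pf$ for a unique $f\in\cM$, and for every
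ball $B$,
\begin{equation}\label{eq:local1}
 \Theta(f,B)\le C\,\cC(u,32B).
\end{equation}
\item[(ii)] For every $f\in\cM$ and every ball $B$,
\begin{equation}\label{eq:local2}
 \cC(Pf,B)\le C\sum_{k\ge1}2^{-k}\,\Theta(f,2^kB).
\end{equation}
\end{itemize}
The constant $C$ depends only on $n$.
\end{proposition}

\begin{proof}
(i) The hypothesis implies that $T(u,B)\le\cC(u,B)<\infty$ for every $B$. Let $f$ be the
trace given by Lemma~\ref{lem:trace}. That lemma, applied on $2B$, and
Lemma~\ref{lem:stationary} give
\[
 D^*(f,B)\le C\,T(u,16B)+C\,\cC(u,2B)\le C\,\cC(u,16B).
\]
Together with \eqref{eq:Theta}, this proves \eqref{eq:local1}.

In particular $\osc(f,B(0,R))=O(R^\beta)$. Summing the differences of the means of $f$
over the balls $B(0,2^k)$, we get $\|f\|_{B(0,R)}=O(R^\beta)$. Thus $f\in\cM$, and
$v=u-Pf$ is $\mathbb L$-harmonic. By Lemma~\ref{lem:trace} and \eqref{eq:Pf},
$v(t)\to0$ in $L^2_{\loc}$ as $t\to0$, and
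\[
 \sup_{0<t\le R}\|v(t)\|_{B(0,R)}=O(R^\beta).
\]
For fixed $t$, Lemma~\ref{lem:decay} gives
$\|v(t)\|_{L^\infty(B(0,R/4))}=O(R^{\beta-1})$. Letting $R\to\infty$, we obtain $u=Pf$.
The function $f$ is unique by \eqref{eq:Pf}.

(ii) Combine Lemma~\ref{lem:upper} with the first inequality in \eqref{eq:Theta}.
\end{proof}

\begin{proof}[Proof of Theorem A]
(i) Let $u\in\HMO_{\cL}$. By Proposition~\ref{prop:local}(i), $u=Pf$ for a unique
$f\in\cM$, and $\|f\|_{\BMO_V}\le C\|u\|_{\HMO_{\cL}}$. If $u\in\HCMO_{\cL}$, then
$\Theta(f,\cdot)$ is vanishing by \eqref{eq:local1} and Lemma~\ref{lem:balls}, so
$f\in\CMO_V$.

(ii) Let $f\in\BMO_V$. Then $f\in\BMO\subseteq\cM$, so $Pf$ is $\mathbb L$-harmonic, and
\eqref{eq:local2} gives $\|Pf\|_{\HMO_{\cL}}\le C\|f\|_{\BMO_V}$. If $f\in\CMO_V$, then
$\cC(Pf,\cdot)$ is vanishing by \eqref{eq:local2} and Lemma~\ref{lem:balls}, so
$Pf\in\HCMO_{\cL}$.
\end{proof}

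\begin{remark}
Proposition~\ref{prop:local} also identifies the traces for other Carleson conditions,
again for every $V$. If $u=Pf\in\HMO_{\cL}$, then $\cC(u,B)\to0$ uniformly as $r_B\to0$
if and only if $\Theta(f,B)$ does; this is the VMO version of Theorem~A. If $\alpha<1$,
the $\mathbb L$-harmonic functions with $\sup_Br_B^{-\alpha}\cC(u,B)<\infty$ are exactly
the Poisson integrals of the functions with $\sup_Br_B^{-\alpha}\Theta(f,B)<\infty$;
this is the Morrey--Campanato version.
\end{remark}

\end{document}
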